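\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Torelli theorem for stable curves]{Symmetric tensors on Gieseker moduli spaces and the Torelli theorem for stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
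\subjclass[2020]{Primary 14C34, 14H60, 14D20, Secondary 14H70}
\keywords{Torelli theorem, stable curves, Gieseker moduli space, Hitchin system}

\begin{abstract}
Basu, Dan and Kaur showed that an irreducible curve with one node, of genus at least $4$ and with non-hyperelliptic normalization, is determined by its Gieseker moduli space of rank $2$ bundles with fixed determinant of odd degree. We prove this for every stable curve of genus at least $2$ with a general polarization, in rank $2$ and in every higher rank. It is enough to know the moduli space in codimension one. The condition on the polarization is empty for irreducible curves and cannot be omitted for reducible ones. The main step is to recover the Hitchin system from the local vector fields of the singular moduli space.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb C$. Let $X$ be a smooth projective curve of genus $g\ge2$ and $L$ an invertible sheaf of odd degree. By a theorem of Mumford and Newstead \cite{MN}, the moduli space of stable rank $2$ bundles with determinant $L$ determines $X$. This was extended to other ranks and degrees by Tyurin \cite{Ty}, Narasimhan and Ramanan \cite{NR2}, and Kouvidakis and Pantev \cite{KP}.

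The classical Torelli theorem fails for stable curves, even if one uses compactified Jacobians (see \cite{CV}). One can ask whether bundles of higher rank do better. Basu \cite{Ba} treated rank $2$ on certain curves with two smooth components and one node. Basu, Dan and Kaur \cite[Theorem 1.1]{BDK} proved that the rank $2$ Gieseker moduli space with fixed odd determinant distinguishes irreducible curves of genus at least $4$ with one node and non-hyperelliptic normalization. Basu and Das \cite{BD} studied a different space, in which the determinant varies, again on irreducible curves with one node. They allow $g\ge2$ in rank $2$ and $g\ge 4$ in higher rank.

Here we answer the question, with fixed determinant, for all stable curves. Let $X$ be a stable curve and $\mc L$ an invertible sheaf on a smoothing of $X$ with regular total space. We denote by $\mc G_X(r,\mc L)$ the Gieseker moduli space of stable bundles of rank $r$ with determinant $\mc L$ (Notation \ref{n:G}).

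\begin{thm}[See Theorem \ref{t:main}]\label{t:intro}
Let $X$ and $X'$ be stable curves of genera $g,g'\ge2$ with general polarizations, and let $r,r'\ge2$. Let $\mc L$ and $\mc L'$ have degrees $d$ and $d'$, where $d$ is odd if $g=r=2$ and $d'$ is odd if $g'=r'=2$. Suppose that $\mc G_X(r,\mc L)$ and $\mc G_{X'}(r',\mc L')$ become isomorphic after removing closed subsets of codimension at least two. Then $r=r'$ and $X\cong X'$.
\end{thm}

A polarization is general if it avoids a locally finite set of walls, and there are no walls if $X$ is irreducible. So Theorem \ref{t:intro} contains the Torelli theorem of \cite{BDK} and removes its restrictions on the genus, the normalization, the number of nodes, the number of components and the rank. For special polarizations the statement is false in every genus (Remark \ref{r:sharp}). A birational map is not enough either, since for smooth curves and coprime $r,d$ all the moduli spaces are rational \cite{KS}. We make no claim for $g=r=2$ and $d$ even. In that case the projective moduli space of any smooth curve is $\mb P^3$ \cite{NR1}.

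The method of \cite{BDK} passes through the generalized Jacobian. This forgets the position of the separating nodes, and it is a torus when all components are rational, so it cannot give Theorem \ref{t:intro}. We use instead the Hitchin map \cite{Hi}, with values in
\[H:=\bigoplus_{k=2}^r H^0(X,\omega_X^k).\]
The idea of reading off a smooth curve from the discriminant in $H$ comes from \cite{KP}; see also \cite{HR,BGM,ABGM}. Higgs fields on Gieseker bundles were studied in \cite{BBN}.

The task is therefore to describe the Hitchin map in terms of the abstract variety $\mc G=\mc G_X(r,\mc L)$, which is usually reducible. By a \emph{symmetric tensor} of degree $k$ we mean a section of $\Sym^kT_{\mc G}$ defined outside a closed subset of codimension at least two, where $T_{\mc G}$ is the sheaf of derivations of $\mo_{\mc G}$. In \S\ref{s:2} we single out a smooth irreducible open subset $N\subset\mc G$, consisting of vector bundles on $X$ of a suitable multidegree.

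\begin{thm}\label{t:tensor}
Let $X,r,\mc L$ be as in Theorem \ref{t:intro}, and suppose that $k=2$ or $r\ge3$. The functions on $T^*N$ defined by symmetric tensors of degree $k$ on $\mc G$ are exactly the pullbacks of the polynomials of weight $k$ on $H$.
\end{thm}

This follows from Theorems \ref{t:three} and \ref{t:two} and Proposition \ref{p:hecke}.

For $r\ge3$ the proof adapts Hitchin's argument and involves only $N$. The rank $2$ case is different and is the main part of the article. There the general Hitchin fiber can be a torus, with many non-constant functions. We exclude these using the divisors along which the components of $\mc G$ meet. Moreover, an elliptic tail of odd degree contributes a Lie algebra $\mf{sl}_2$ of vector fields on $N$, hence extra quadratic tensors. We show that these do not extend to the neighbouring component.

The article is organized as follows. In \S\ref{s:2} we estimate the unstable locus and set up the Hitchin system. In \S\ref{s:3} and \S\ref{s:4} we compute the symmetric tensors. In \S\ref{s:5} we prove Theorem \ref{t:intro} and its analogue for moduli of torsion-free sheaves. The moduli space and its basic properties are described in Appendix \ref{s:A}.

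\section{Stability and the Hitchin system on nodal curves}\label{s:2}

In this section we choose the open set $N$ and collect the facts on spectral curves needed later. We use the definitions of Appendix \ref{s:A}.

\begin{note}
Fix $X,r,\mc L,d$ and a general polarization $(\chi_v)$, with $d$ odd if $g=r=2$. Put $\mc G=\mc G_X(r,\mc L)$, $\omega=\omega_X$ and $n=(r^2-1)(g-1)=\dim H$.

For a connected nodal curve $C$, let $C_v$ be its components, $\wt C_v$ their normalizations, $g_v$ the genus of $\wt C_v$ and $\kappa_v=\deg\omega_C|_{C_v}$. A node $e$ has two branches $p\in\wt C_v$ and $q\in\wt C_w$, possibly with $v=w$. For a subcurve $Z$ we write $Z^c=\overline{C\setminus Z}$. For a bundle $E$, let $E_v$ be its pullback to $\wt C_v$, $d_v=\deg E_v$, and $\ad E$ the sheaf of traceless endomorphisms. The stack $\Bun(C,\Lambda)$ of rank $r$ bundles with determinant $\Lambda$ is smooth and irreducible. We denote by $B(C,\Lambda)$ the smooth algebraic space of the simple ones. Its cotangent space at $E$ is the space $H^0(\ad E\otimes\omega_C)$ of \emph{Higgs fields}. If $C$ is a semistable model of $X$, the characteristic polynomial defines the \emph{Hitchin map} $h:T^*B(C,\Lambda)\to H$.

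A \emph{tail} of $X$ is a component of arithmetic genus one which meets the rest of $X$ in a single point, its \emph{attaching node}. A singular tail also has an \emph{inner node}. The components with $\kappa_v=1$ are the tails and the smooth rational components with three nodes.
\end{note}

For $k\ge2$, Serre duality and the ampleness of $\omega$ show that sections of $\omega^k$ on a subcurve extend to $X$, and that the values of a section at the nodes can be prescribed arbitrarily. The sheaf $\omega^k$ is globally generated for $k\geq 2$ and very ample for $k\ge3$.

\subsection{Flags of subbundles}
A \emph{flag} in a bundle $E$ on $C$ is a filtration of each $E_v$ by subbundles. Its \emph{type} records the ranks, the degrees, and the relative position of the two filtrations at each node. Let $\mc P\subset\ad E$ be the sheaf of endomorphisms preserving the flag. Two filtrations of a vector space are split by a common basis, so flagged bundles of a given type are locally isomorphic. Hence those with determinant $\Lambda$ form a smooth stack of dimension $-\chi(\mc P)$, with tangent space $H^1(\mc P)$. There are countably many types. By generic smoothness, all these stacks are smooth over $\Bun(C,\Lambda)$ at all points above a very general $E$. The next lemma is Laumon's argument \cite{La}.

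\begin{lem}\label{l:laumon}
Let $C$ be a semistable model of $X$. A general $E\in\Bun(C,\Lambda)$ is simple, and $h:H^0(\ad E\otimes\omega_C)\to H$ is finite and surjective.
\end{lem}

\begin{proof}
Let $E$ be very general and $\phi$ a nilpotent Higgs field. The kernels of the powers of $\phi$ form a flag, and $\operatorname{tr}(\phi\,\mc P)=0$. As $H^1(\mc P)\to H^1(\ad E)$ is surjective, Serre duality gives $\phi=0$. Thus the weighted homogeneous map $h$ is finite. Its source has dimension $n+h^0(\ad E)$, so $E$ is simple and $h$ is surjective. These conditions are open.
\end{proof}

\subsection{Central twists}
Let $C$ be a connected nodal curve with rational numbers $\chi_v$ of sum $\chi(E)$, and put $\epsilon_v=d_v-\frac r2\kappa_v-\chi_v$. A \emph{flow} for $\Lambda$ assigns a real number $t_p$ to each branch $p$, so that $t_p=-t_q$ at each node and $\sum_{p\in\wt C_v}t_p=\epsilon_v$.

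A saturated subsheaf $F\subset E$ is the same as a collection of subbundles $F_v\subset E_v$. Let $s_v$ be their ranks, and put
\[\delta(F)=r\chi(F)-\sum s_v\chi_v,\qquad c(F)=-\chi(\ad E/\mc P).\]
Both numbers depend only on the type. We call $F\ne0,E$ \emph{destabilizing} if $\delta(F)\ge0$. The bundles having a subsheaf of the type of $F$ have codimension at least $c(F)$. For very general $E$, the subsheaves of that type form a family of dimension $-c(F)$, so $c(F)\le0$.

\begin{lem}\label{l:formula}
At a node $e$ put $m_e=\dim(F_v|_p\cap F_w|_q)$. For any flow,
\begin{equation}\label{e:formula}
c(F)=\delta(F)+\frac12\sum_v\kappa_vs_v(r-s_v)+\sum_e\eta_e,
\end{equation}
where $\eta_e=\frac12(s_v-m_e)^2+\frac12(s_w-m_e)^2-t_p(s_v-s_w)$. If $|t_p|\le\frac12$, then $\eta_e\ge0$.
\end{lem}

\begin{proof}
Put $b_v=r\deg F_v-s_vd_v$. The normalization sequence and Riemann--Roch give
\begin{align}
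\delta(F)&=\sum_v(b_v+s_v\epsilon_v)+r\sum_e\Big(m_e-\frac{s_v+s_w}2\Big),\label{e:delta}\\
c(F)&=\sum_v\big(b_v+s_v(r-s_v)(g_v-1)\big)+\sum_em_e(r-s_v-s_w+m_e).\label{e:c}
\end{align}
Subtract, using $\sum s_v\epsilon_v=\sum_e t_p(s_v-s_w)$ and the fact that $\kappa_v-(2g_v-2)$ is the number of branches on $\wt C_v$. The last assertion holds because $x^2\ge|x|$ for integers $x$.
\end{proof}

For $r=2$ the term $\eta_e$ equals $\frac12\pm t_p$ if $|s_v-s_w|=1$, and $2\pm2t_p$ if $|s_v-s_w|=2$. It equals $1$ if the two subspaces are distinct lines, and $0$ otherwise.

A twist $\Lambda$ of $\mc L$ is called \emph{central} if it has a flow with $|t|\le\frac12$ everywhere. This is the rank one semistability condition of Oda and Seshadri \cite{OS}. The set $N$ of Theorem \ref{t:tensor} is the open subset $N_\Lambda\subset\mc G$ of Proposition \ref{p:charts}, for $\Lambda$ central.

\begin{lem}\label{l:central}
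Central twists exist. If $\det E$ is central and $F\subset E$ is destabilizing, then $c(F)\ge1$; in particular $N\neq\emptyset$. If $c(F)=1$, then $r=2$, there is exactly one $v$ with $s_v=1$, and $X_v$ is either a smooth rational component with three nodes or a tail with $d_v$ odd.
\end{lem}

\begin{proof}
Choose a twist and a flow minimizing $\sum_e t_p^2$. For a subcurve $Z$ let $k_Z=\#(Z\cap Z^c)$ and $\epsilon_Z=\sum_{X_v\subset Z}\epsilon_v$. Twisting by $\mo(Z)$ and lowering by one the flow out of $Z$ at each node of $Z\cap Z^c$ changes the sum by $k_Z-2\epsilon_Z$. So $\epsilon_Z\le k_Z/2$ for all $Z$. By the max-flow min-cut theorem there is a flow with $|t|\le\frac12$.

Now apply \eqref{e:formula}. If $s_v$ is constant, then $c\ge\delta+(g-1)(r-1)\ge2$, since $\delta$ is odd when $g=r=2$. Otherwise $\delta>0$, as the polarization is general, and so $c>\frac12\sum\kappa_vs_v(r-s_v)$. This sum is not zero, for then $c=0$ by \eqref{e:c}. Hence $c=1$ forces $r=2$, a single $v$ with $s_v=1$, $\kappa_v=1$, and all $\eta_e<\frac12$. If $X_v$ is a tail, the two lines at an inner node therefore agree, and \eqref{e:c} gives $1=b_v\equiv d_v\pmod 2$.
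\end{proof}

\subsection{Spectral curves}
For $a\in H$ let $\pi:Y_a\to X$ be the curve $\lambda^r+a_2\lambda^{r-2}+\dots+a_r=0$ in the total space of $\omega$. Its pullback $Y_{a,v}$ to $\wt X_v$ is connected. Let $\lambda_{e,i}$ be the roots at the node $e$, where $\omega|_e$ is trivialized by a residue. Let $\Delta_e\subset H$ be the set where two of these roots coincide, and $\Delta_v$ the set where $Y_{a,v}$ is singular. Put
\[\Delta^{\nd}=\bigcup_e\Delta_e,\qquad\Delta=\Delta^{\nd}\cup\bigcup_v\Delta_v .\]
These are closed, and $\Delta\ne H$ by Bertini's theorem. Let $P_a$ be the identity component of the kernel of the norm $\Pic(Y_a)\to\Pic(X)$. It has dimension $n$. It acts by tensor product on the Higgs bundles with determinant $\Lambda$ and characteristic polynomial $a$, on any semistable model $C$.

\begin{prop}\label{p:spectral}
\begin{enumerate}
\item For every $a$ there is an isomorphism $T_a^*H\cong\Lie P_a$ under which the Hamiltonian vector fields along $h^{-1}(a)$ generate the action. Hence $h$ is smooth exactly at the points with finite stabilizer, and their orbits are open in the fibers.
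\item For $a\notin\Delta$, the group $P_a$ is an extension of the product of the Prym varieties of $Y_{a,v}\to\wt X_v$ by a torus $T$. This torus is generated by tori $T_e$, which change the gluing at $e$ by matrices of determinant one that are diagonal in an eigenbasis. The cocharacters of $T$ span the same $\mb Q$-vector space as the $d\lambda_{e,i}$.
\item For $a\notin\Delta$, the Higgs bundles correspond to invertible sheaves on $Y_a\times_XC$ and the action is free. The orbits are distinguished by the degrees on the components above the exceptional curves. For $C=X$ there is a single orbit, denoted by $\mc F_a$.
\end{enumerate}
\end{prop}

\begin{proof}
These facts are proved as for smooth curves \cite{Hi,BNR}. Let $z$ be a coordinate at a smooth point $x$. The Hamiltonian field of $\frac1k\operatorname{tr}\phi(x)^k$ reglues $E$ at $x$ by the traceless part of $\phi^{k-1}/z$. This computation is local at $x$ and does not see the nodes. The differentials of these functions span $T_a^*H\cong\bigoplus_kH^1(\omega^{1-k})\cong\Lie P_a$, which gives (1). In the same way the residue at $e$ is the moment map for changing the gluing, so $\lambda_{e,i}$ generates regluing by the traceless part of the $i$-th eigenprojector.

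Let $a\notin\Delta$. The dual graph of $Y_a$ is that of $X$ with each edge repeated $r$ times. So the norm is surjective on maximal tori, with kernel generated by the $T_e$. The norm $J(Y_{a,v})\to J(\wt X_v)$ has connected kernel, since its dual is injective. Thus the kernel of the norm on $\Pic^0(Y_a)$ is connected, and (2) follows. Finally $Y_a\times_XC$ is \'etale over $C$ near the nodes and the exceptional curves, and smooth elsewhere. The spectral correspondence and the equality $\Pic^0(Y_a\times_XC)=\Pic^0(Y_a)$ give (3).
\end{proof}

\begin{rem}\label{r:descent}
Let $V\to W$ be a morphism of smooth varieties with irreducible general fiber, whose image has a complement of codimension at least two. A regular function on $V$ that is constant on very general fibers is the pullback of a rational function on $W$. That function has no polar divisor, so it is regular.
\end{rem}

\section{Symmetric tensors in rank at least three}\label{s:3}

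In this section $r\ge3$ and $\Lambda$ is central. We show that every function on $T^*N$ comes from $H$. The count of nilpotent endomorphisms below is modelled on that of Beilinson and Drinfeld \cite{BeDr} for smooth curves.

\begin{lem}\label{l:codim}
For general $a$, the complement of $T^*N$ in $\mc F_a$ has codimension at least two.
\end{lem}

\begin{proof}
It suffices to show that the Higgs bundles $(E,\phi)$ with $E\notin N$ form a stack of dimension at most $2n-2$. For simple $E$ this follows from Lemma \ref{l:central}. Since $h^0(\ad E\otimes\omega)=n+h^0(\ad E)$, it remains to bound by $n-2$ the dimension of the stack of pairs $(E,\psi)$ with $0\ne\psi\in H^0(\ad E)$. As $\Pic^0(X)$ is divisible, we may let the determinant vary and prove the bound $r^2(g-1)-2$.

First let $\psi$ be a nilpotent endomorphism of a bundle of any rank $k$, and consider the flag of kernels of its powers. Let $\mc P'$ and $\mc N$ be the sheaves of all endomorphisms which preserve, respectively lower, this flag. Let $l_v$ be the sum of the squares of the ranks of its graded pieces on $\wt X_v$. Deformations of $E$, the flag and $\psi$ of constant type are governed by the complex $[\,\cdot\,,\psi]:\mc P'\to\mc N$. At the generic point of $X_v$ its kernel is the centralizer of $\psi$, of dimension $l_v$. So the map is generically surjective, $\mb H^2=0$, and the stack has dimension $\chi(\mc N)-\chi(\mc P')$. For two parabolic subalgebras of $\mf{gl}_k$ with nilradicals $\mf n,\mf n'$ and Levi dimensions $l,l'$, we have $(\mf n+\mf n')^\perp=\mf p\cap\mf p'$. Hence $\dim(\mf p+\mf p')-\dim(\mf n+\mf n')=(l+l')/2$, and
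\[\chi(\mc N)-\chi(\mc P')=\sum_vl_v(g_v-1)+\sum_e\frac{l_v+l_w}2=\frac12\sum_v\kappa_vl_v .\]
This is at most $k^2(g-1)$, and at most $k^2(g-1)-(k-1)$ if $\psi\ne0$. This settles the nilpotent case.

If $\psi$ has $j\ge2$ distinct eigenvalues, decompose $E$ into generalized eigenbundles, of ranks $k_i$. The dimension is at most
\[j-1+(g-1)\sum k_i^2\le r-1+(g-1)(r^2-2r+2)\le r^2(g-1)-(r-1).\qedhere\]
\end{proof}

\begin{lem}\label{l:anti}
For very general $a$, every regular function on $P_a$ is constant.
\end{lem}

\begin{proof}
A non-constant function exists only if some non-zero character of $T$ defines the trivial line bundle on $P_a/T$. A multiple of such a character is given by integers $\gamma_{e,i}$, not all zero, with $\sum_i\gamma_{e,i}=0$ for each $e$. Its line bundle is determined by the divisor $\sum\gamma_{e,i}(y_{p,i}-y_{q,i})$ on $\coprod Y_{a,v}$, where $y_{p,i}$ is the point $\lambda=\lambda_{e,i}$ above $p$. The part $D_v$ of this divisor on $Y_{a,v}$ has norm zero. So triviality on the Prym variety means that $D_v$ is torsion, and after taking a further multiple $D_v\sim0$ for all $v$. For fixed $\gamma$ this is a closed condition on the finite \'etale cover of $H\setminus\Delta$ which orders the roots. We must show that it holds on no connected component of the cover.

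Choose $e$ with some $\gamma_{e,i}\ne0$, and a branch $p\in\wt X_v$ of $e$. Let $a_r$ be a general section of the very ample sheaf $\omega^r$ vanishing at $e$. It has simple zeros on every $\wt X_w$ and vanishes at no other node. Let $\zeta_1,\dots,\zeta_r$ be general numbers with sum zero. Choose $b_k\in H^0(\omega^k)$ so that $a(u)=a_r+\sum_{k=2}^ru^kb_k$ has roots $u\zeta_i$ at $e$. For small $u\ne0$ this arc avoids $\Delta$, and it lifts to every component of the cover after a permutation of the $\zeta_i$.

Modulo $u^2$ the smooth curve $Y_{a(u),v}$ is constant, and so are its points above the other nodes. The function $\lambda$ is a coordinate at the point of $Y_{a(0),v}$ above $p$, and $y_{p,i}$ moves with velocity $\zeta_i\partial_\lambda$. The sheaf $K_{\wt X_v}\otimes\omega^{r-1}$ has degree at least $2g_v$, so it has a section $\alpha$ with $\alpha(p)\ne0$. Pair the derivative at $u=0$ of the class of $D_v$ with the holomorphic form $\alpha/\lambda^{r-1}$. In local coordinates the result is
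\[-r\Big(\sum_i\gamma_{e,i}\zeta_i\Big)\Big(\frac{\alpha(p)}{a_r'(p)}\pm\frac{\alpha(q)}{a_r'(q)}\Big),\]
where the second fraction occurs only if $q\in\wt X_v$. The $\zeta_i$ and the ratio $a_r'(p):a_r'(q)$ are general, so this is not zero. Hence the class of $D_v$ is not constant.
\end{proof}

\begin{thm}\label{t:three}
If $r\ge3$, then $\mo(T^*N)=h^*\mb C[H]$.
\end{thm}

\begin{proof}
For very general $a$, a regular function extends to $\mc F_a$ by Lemma \ref{l:codim} and is constant there by Lemma \ref{l:anti}. The map $h:T^*N\to H$ is surjective by Lemma \ref{l:laumon}, so Remark \ref{r:descent} applies.
\end{proof}

\section{Symmetric tensors in rank two}\label{s:4}

In this section $r=2$, so that $H=H^0(\omega^2)$, and $\sigma$ is a symmetric tensor of degree two on $\mc G$. We prove that $\sigma|_N$ is the pullback of a linear form on $H$. A tail is called odd or even according to the degree of $\Lambda$ on it.

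\begin{note}\label{n:pairs}
We consider pairs $(\Lambda,Z)$, consisting of a twist and a subcurve, of two kinds.
\begin{enumerate}
\item[(I)] $\Lambda$ is central, and $Z$ is the union of the components other than the odd tails.
\item[(II)] $Z$ is an even tail, and $\Lambda$ has a flow with $0<|t|<1$ at the attaching node of $Z$ and $|t|\le\frac12$ elsewhere.
\end{enumerate}
In (I) the curve $Z$ is not empty, because $d$ is odd if $g=2$. For $a\notin\Delta$ let $Q\subset P_a$ be the subgroup of sheaves that are trivial above $Z^c$. The nodes of $Z\cap Z^c$ are separating. So, as in Proposition \ref{p:spectral}, $Q$ is connected and is an extension of an abelian variety by the torus generated by the $T_e$ with $e\in Z$. Its Lie algebra is $H^0(Z,\omega^2)^*\subset H^*$.
\end{note}

\subsection{Unstable divisors}

\begin{lem}\label{l:div}
For $a\notin\Delta$ there is a $Q$-invariant open subset of $\mc F_a$ which contains $\mc F_a\cap T^*N_\Lambda$, and in which the complement of the latter has codimension at least two.
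\end{lem}

\begin{proof}
A Higgs field $\phi$ in $\mc F_a$ preserves no line subbundle of any $E_v$. So for every saturated $F$ the map $\mc P\oplus\omega^{-1}\to\ad E$ given by $\phi$ is generically surjective, hence surjective on $H^1$. This says that $\mc F_a\to\Bun(X,\Lambda)$ is transverse to the stack of pairs $(E,F)$. The points of $\mc F_a$ having a subsheaf of the type of $F$ thus have codimension at least $c(F)$. It suffices to show that, apart from the loci with $c\ge2$, the non-stable locus is a union of $Q$-invariant sets; we then remove the closure of that union.

In case (I) consider a type with $c=1$, as in Lemma \ref{l:central}. Whether it occurs depends only on $E|_{X_v}$. This restriction is unchanged by $Q$, since $X_v\subset Z^c$ or $Y_{a,v}\cong\mb P^1$.

In case (II) let $Z=X_v$ and let $X_w$ be the adjacent component. Whether a type with $s_v\ne1$ occurs depends only on $E|_{Z^c}$, so its locus is invariant. Let $F$ be destabilizing with $s_v=1$. If $s_w=1$, all $\eta_e$ are non-negative and $c\ge\delta+1$. Then $c\geq2$, because $\delta=0$ forces all $s=1$, $d$ even and $c\ge g-1\ge2$.

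If $s_w\ne1$, then $\delta(F)>0$. Let $F^0$ and $F^2$ be obtained by replacing $F_v$ with $0$ and $E_v$. Put $i=1$ if $X_v$ has an inner node at which the two lines differ, and $i=0$ otherwise. By \eqref{e:delta},
\[\delta(F)=\tfrac12\big(\delta(F^0)+\delta(F^2)\big)+b_v-2i .\]
If $b_v\le2i$, then $F^0$ or $F^2$ is destabilizing, and we are in an invariant locus. Otherwise $b_v-2i\ge2$, as $b_v$ is even. The subsheaf given by $F_v$ on $X_v$ and zero elsewhere then has $c=b_v-i\ge2$ by \eqref{e:c}.
\end{proof}

\subsection{Two degenerations}

\begin{lem}\label{l:flow}
Let $(\Lambda,Z)$ be as in Notation \ref{n:pairs} and let $e$ be a node of $X$ lying on $Z$. There are a flow and a set $S\ni e$ of nodes lying on $Z$, of one of the following kinds.
\begin{enumerate}
\item[(a)] $S=A\cap A^c$, where $A$ and $A^c$ are connected subcurves. We have $|t|\le\frac12$ away from $e$. For the branches $p$ on $A$ of the nodes of $S$, we have $0<t_p<1$ at $e$ and $t_p=\frac12$ at the other nodes.
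\item[(b)] $S=\{e\}$, the node $e$ is non-separating, $t=0$ at $e$ and $|t|\le\frac12$ elsewhere. If $e$ is the inner node of a tail, then this tail is even, and at its attaching node we require only $|t|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (II) the attaching node is of kind (a) and an inner node is of kind (b). In case (I) choose a flow with $|t|\le\frac12$ whose absolute value at $e$ is minimal. If this value is zero, then $e$ is non-separating, because $\epsilon_A\notin\mb Z$ for a proper subcurve $A$ by generality. This is (b). Otherwise let $t_p>0$ with $p\in\wt X_v$, and let the other branch lie on $\wt X_w$. Let $A_0$ consist of the components that can be reached from $X_v$ without using $e$, along nodes at which the outgoing flow is less than $\frac12$. By minimality $X_w\not\subset A_0$. Taking for $A^c$ the connected component of $A_0^c$ containing $X_w$ gives (a).
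\end{proof}

Given such data, let $\Sigma$ be the set of branches on $A$ of the nodes of $S$ in case (a), and the set of both branches of $e$ in case (b). Let $u$ be the coordinate on $\mb A^1$. Blow up $\coprod\wt X_v\times\mb A^1$ at the points $(p,0)$ with $p\in\Sigma$, and call the exceptional curves $R_p$. Glue the strict transforms of the two sections $p\times\mb A^1$ and $q\times\mb A^1$ at each node. We obtain a family $\mc C\to\mb A^1$ with fiber $X$ for $u\ne0$, whose central fiber is a semistable model $C$.

Consider the ideal $\mo(-\sum R_p)$ on the blown-up surfaces, replaced in case (a) by $u\mo$ on the components of $A^c$. These ideals glue to an invertible ideal $\mc I$ on $\mc C$. Let $\Lambda_0=(\Lambda\otimes\mc I)|_C$. It has degree one on each $R_p$.

\begin{lem}\label{l:stable}
A general $E\in\Bun(C,\Lambda_0)$ is a stable Gieseker bundle.
\end{lem}

\begin{proof}
Let $\rho:C\to X$ be the contraction, and take $E$ very general. Then $E|_{R_p}\cong\mo\oplus\mo(1)$.

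(a) Here $\rho_*E$ is torsion-free. Put $\chi_{R_p}=0$. We get a flow for $\Lambda_0$ by letting $1-t_p$ flow from $R_p$ into $A$, and $t_p$ from $R_p$ into $A^c$. Suppose that $F'\subset\rho_*E$ destabilizes. The image of $\rho^*F'$ in $E$ has no higher direct image, so its saturation $F$ has $\chi(F)\ge\chi(F')$. Thus $\delta(F)\ge0$, while $c(F)\le0$. In \eqref{e:formula} at most one term $\eta$ is negative. It belongs to the exceptional curve $R$ over $e$, and it exceeds $-\frac12$. So $s_v\ne1$ on every component of $X$, and hence $\delta(F)>0$. But now the two terms $\eta$ on $R$ have non-negative sum. This is clear if $s_R\ne1$, and if $s_R=1$ the sum is $1\pm t_p\pm(1-t_p)$. We get $c(F)>0$, a contradiction.

(b) The two lines $\mo(1)$ differ at $R_p\cap R_q$. So $E$ is $\mo(1,0)\oplus\mo(0,1)$ on this chain, and its sections there map isomorphically to the sum of the two end fibers. Hence $\rho_*E$ is the direct image of a very general bundle $E'$ with determinant $\Lambda(-p-q)$ on the partial normalization of $X$ at $e$. On this curve the numbers $\epsilon_v$ are unchanged, so $t$ remains a flow. Suppose that $F\subset E'$ destabilizes. If $c(F)\ge\delta(F)$, both numbers vanish. Then all $s_v=1$ and $d$ is even, and \eqref{e:formula} gives $g=2$, which is excluded.

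By \eqref{e:formula}, $c(F)<\delta(F)$ is only possible if $e$ is the inner node of a tail $X_v$, whose $\kappa_v$ has become $-1$. Let $X_w$ be the adjacent component. The term $\eta$ at the attaching node exceeds $-\frac12$, and is negative only if exactly one of $s_v,s_w$ equals $1$. As $\kappa_w\ge1$, we must have $s_v=1\ne s_w$, and then $\delta(F)<c(F)+1$. Since the tail is even, $E'_v\cong\mo(k)^2$ for some $k$, so $F_v$ moves without changing the type. Thus $c(F)\le-1$ and $\delta(F)<0$, a contradiction.
\end{proof}

Let $\mc B\to\mb A^1$ be the moduli space of stable Gieseker bundles with determinant $\Lambda\otimes\mc I$ on the fibers of $\mc C$. It is smooth over $\mb A^1$, with non-empty irreducible central fiber $\mc B_0$, and $\mc B\setminus\mc B_0=N_\Lambda\times\mb G_m$. The scaling of $u$ lifts to $\mc C$, $\mc I$ and $\mc B$. Let $\beta:\mc B\to\mc G$ be the classifying map and $D$ the closure of $\beta(\mc B_0)$.

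In case (a) the twist $\Lambda^\dagger=\Lambda(A)$ carries data of the same kind, with $A^c$ in place of $A$ and $1-t_p$ in place of $t_p$. The central fibers of the two constructions are the same curve $C$. The two sheaves $\Lambda_0$ agree on $A$, on $A^c$ and on each $R_p$, so they are identified by an element of $\Aut(C/X)$. Thus $\mc B$ and $\mc B^\dagger$ have the same central fiber, with the same map to $\mc G$.

\begin{lem}\label{l:extend}
The function defined by $\sigma$ on $T^*N_\Lambda\times\mb G_m$ extends to a regular function on the relative cotangent bundle $T^*(\mc B/\mb A^1)$.
\end{lem}

\begin{proof}
The fibers of $\beta|_{\mc B_0}$ are the orbits of the stabilizer of $\Lambda_0$ in $\Aut(C/X)$. By Remark \ref{r:aut} this group has dimension one, so $D$ is a divisor in $\overline{N_\Lambda}$.

We claim that $D$ lies on a second component of $\mc G$. In case (a) this is $\overline{N_{\Lambda^\dagger}}$. In case (b), make a base change of degree two in the smoothing of $X$ and blow up the point $e$. The new central fiber $C_1$ has one exceptional curve $R$, with $R^2=-2$. Let $\Lambda_1=\Lambda(-R)|_{C_1}$. Stable Gieseker bundles with determinant $\Lambda_1$ deform with the curve, so they define points of $\mc G$. Given $E\in\mc B_0$, smooth the node $R_p\cap R_q$ and deform $E$, keeping it fixed off the chain. The result is a stable Gieseker bundle on $C_1$, whose determinant is $\Lambda_1$ up to $\Aut(C_1/X)$. The stabilizer of $\Lambda_1$ is finite, so these bundles fill an $n$-dimensional subset of $\mc G\setminus N_\Lambda$ whose closure contains $D$. This proves the claim.

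We use two theorems of Seidenberg \cite{Se1,Se2} on Noetherian $\mb Q$-algebras. A derivation preserving an ideal preserves its minimal primes, and a derivation of a domain preserves its integral closure. Let $\xi$ be a derivation of the one-dimensional local ring $\mo_{\mc G,D}$. It preserves two distinct minimal primes, hence their sum, hence the maximal ideal. So it acts on the normalization of $\mo_{\overline{N_\Lambda},D}$ and preserves each of its maximal ideals. Writing $\ord$ for the order along $\mc B_0$, we obtain
\begin{equation}\label{e:ord}
\ord(\xi f)\ge\ord(f)
\end{equation}
for $f\in\mb C(N_\Lambda)$. Extend $\xi$ to $\mb C(\mc B)=\mb C(N_\Lambda)(u)$ by $\xi u=0$. Since $\ord$ is invariant under the scaling of $u$, we have $\ord(\sum f_iu^i)=\min_i\ord(f_iu^i)$. So \eqref{e:ord} holds on all of $\mb C(\mc B)$, and $\xi$ is a relative vector field which is regular at the generic point of $\mc B_0$. At the generic point of $D$, the tensor $\sigma$ is a polynomial in such derivations. This proves the lemma.
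\end{proof}

\begin{prop}\label{p:inv}
For $(\Lambda,Z)$ as in Notation \ref{n:pairs} and general $a$, the function $\sigma$ on $\mc F_a\cap T^*N_\Lambda$ is $Q$-invariant.
\end{prop}

\begin{proof}
By Lemma \ref{l:div}, $\sigma$ extends to a $Q$-invariant open subset of $\mc F_a$. There it is a finite sum of eigenfunctions for the maximal torus of $Q$. It suffices to show that only the trivial character occurs, because the quotient of $Q$ by this torus is complete. Let $\nu_e$ be the cocharacter $\operatorname{diag}(u,u^{-1})$ of $T_e$. Fix a node on $Z$ and a set $S$ as in Lemma \ref{l:flow}.

Take $(E,\phi)\in\mc F_a$ and choose an eigenline $\ell_p\subset E_p$ for each $p\in\Sigma$, with $\ell_p\ne\ell_q$ in case (b). Let $\ell_p'$ be the other eigenline. On the blown-up surfaces, form the kernel of $E\to\bigoplus_p(E_p/\ell_p)\otimes\mo_{R_p}$. Along the strict transform of $p\times\mb A^1$ it equals $\ell_p\oplus u\ell_p'$, which we identify with $E_p$ by dividing the second summand by $u$. Gluing gives a Higgs bundle $(E_u,\phi_u)$ on $\mc C$ with determinant $\Lambda\otimes\mc I$. For $u\neq0$, we have reglued $E$ at the nodes of $S$ by $\operatorname{diag}(1,u^{-1})$ in case (a) and by $\operatorname{diag}(u,u^{-1})$ in case (b). Rescaling on $A$ in case (a), we see that this is the orbit of $(E,\phi)$ under a positive rational multiple of $\sum_{e\in S}\pm\nu_e$. The choices of eigenlines give all choices of signs.

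We claim that $E_0\in\mc B_0$ for general $(E,\phi)$. By Proposition \ref{p:spectral}(3), the pairs $(E_0,\phi_0)$ run through one $P_a$-orbit. This orbit is specified by the eigenvalues $\lambda_e$, $e\in S$, on the subbundles $\mo(1)\subset E_0|_{R_p}$, with one branch $p$ taken for each $e$. So it suffices to find one stable point in it. For general $E'\in\mc B_0$, every Higgs field preserves these subbundles, and we get a map
\[T^*_{E'}\mc B_0\to\{(a,(\lambda_e)_{e\in S}):\lambda_e^2=-a(e)\}.\]
It is finite by Lemma \ref{l:laumon}. The target is an affine space of dimension $n$, as the linear forms $a(e)$ are independent. So the map is surjective, and the claim follows.

By Lemma \ref{l:extend}, $\sigma(E_u,\phi_u)$ is bounded as $u\to0$ for general $(E,\phi)$. Hence every character $\gamma$ occurring in $\sigma$ satisfies $\sum_{e\in S}\pm\langle\gamma,\nu_e\rangle\ge0$ for all signs. This forces $\langle\gamma,\nu_e\rangle=0$ for $e\in S$. The sets $S$ cover the nodes on $Z$, so $\gamma=0$.
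\end{proof}

\subsection{Odd tails}
We can now finish the computation in rank two.

\begin{thm}\label{t:two}
If $\Lambda$ is central, then $\sigma|_{N_\Lambda}\in h^*H^*$.
\end{thm}

\begin{proof}
Let $Z$ be as in (I), and let $J$ be the set of odd tails.

\emph{Step 1.} Each $X_v$ with $v\in J$ carries a simple bundle $V_v$ with determinant $\Lambda|_{X_v}$. On a smooth tail take the stable bundle. On a nodal tail glue $\mo(k)\oplus\mo(k+1)$ so that the two lines $\mo(k+1)$ differ. As $\chi(\ad V_v)=0$, both cohomology groups of $\ad V_v$ vanish. So a general $E$ restricts to $V_v$, and the residue at the attaching node identifies $H^0(X_v,\ad V_v\otimes\omega)$ with $\mf{sl}_2$. Let $m_v\in\mf{sl}_2$ denote the residue of a Higgs field.

The group $G=\mathrm{SL}_2^J$ acts, by changing the gluings, on the space of simple bundles with restrictions $V_v$. Its moment map is $m=(m_v)$. By Lemma \ref{l:central} the non-stable divisors in this space are $G$-invariant. Remove them and call the result $B^\circ$; the function $\sigma$ extends to $T^*B^\circ$. Consider
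\[\Psi:T^*B^\circ\to W,\qquad(E,\phi)\mapsto(\det\phi|_Z,m),\]
where $W\subset H^0(Z,\omega^2)\times\mf{sl}_2^J$ is defined by requiring that the value at the attaching node of $X_v$ be $\det m_v$. This is an affine space.

The general fiber of $\Psi$ is open in a $Q$-orbit. The image contains every point of $W$ with all $m_v\ne0$. Indeed, extend the given section of $\omega^2|_Z$ to an $a\in H$ which is non-zero on each odd tail. By Lemma \ref{l:laumon}, $a=\det\phi$ for some $\phi$. The residues of $\phi$ are non-zero with the right determinants, so $G$ moves them to the given $m_v$. Proposition \ref{p:inv}, Remark \ref{r:descent} and homogeneity now give
\begin{equation}\label{e:q}
\sigma=l\circ h+q(m),
\end{equation}
with $l\in H^*$ and $q$ a quadratic form on $\mf{sl}_2^J$.

\emph{Step 2.} Fix $v\in J$, with attaching node $e$. The space $H^0(X_v,\omega^2)^*\subset H^*$ gives a pencil of quadratic forms in $m_v$, spanned by $\det m_v$ and one further form $\tau$. We claim that the Poisson bracket $\{q,\tau\}$ vanishes on the subset $\{\det m_v=0\}$ of $\mf{sl}_2^J$.

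Take the degeneration of kind (a) with $S=\{e\}$. The pair $(\Lambda^\dagger,X_v)$ is of kind (II), so $\{\sigma,\tau\}=0$ on $T^*N_{\Lambda^\dagger}$ by Proposition \ref{p:inv}. Lemma \ref{l:extend}, applied to $\mc B$ and $\mc B^\dagger$, gives two functions $\sigma_0$ and $\sigma_0^\dagger$ on $T^*\mc B_0$, with $\{\sigma_0^\dagger,\tau\}=0$.

Over a dense open subset of $\mc B_0$, let $K\subset T^*\mc B_0$ be the pullback of $T^*D$. For $f\in\mo_{\mc G,D}$, both functions take the value $\sigma(df)\circ\beta$ on the covector $d(f\circ\beta)$. So they agree on $K$. The fibers of $\mc B_0\to D$ are the orbits of $\Aut(C/X)=\mb G_m$, which acts by rescaling the summand $\mo(1)$ at one end of the exceptional curve. Its moment map is $\pm\lambda_e$, so $K=\{\lambda_e=0\}$. The Hamiltonian field of $\tau$ preserves $\lambda_e^2=-a(e)$, hence is tangent to $K$. Therefore $\{\sigma_0,\tau\}=0$ on $K$.

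The map $m$ extends to $T^*(\mc B/\mb A^1)$ near a general point $E_0$ of $\mc B_0$. This is clear unless the blown-up branch lies on $X_v$. In that case modify the universal bundle along $R_p$ by allowing a pole in the direction $\mo(1)$. This preserves the Higgs fields and makes the bundle trivial on $R_p$. It then descends to a family on $X_v$, whose central member is a general Hecke modification of $E_0|_{X_v}$, that is, $V_v$. By continuity $m$ is still a Poisson map and \eqref{e:q} still holds. So $\{q,\tau\}$ vanishes on $m(K)$.

The Hamiltonian fields of the components of $m$ preserve $\det m_v$, hence $K$. So the closure of $m(K)$ is $G$-invariant. By Lemma \ref{l:laumon}, $h(K)=\Delta_e$. As in Step 1, $m(K)$ thus contains points with all components non-zero, with $\det m_v=0$, and with the other determinants arbitrary. Its closure is therefore $\{\det m_v=0\}$, which proves the claim.

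\emph{Step 3.} Pull back by the quadratic Poisson map from $\mb C^2$ onto the nilpotent cone in the $v$-th factor. Then $\tau$ becomes a non-zero binary quartic $\bar\tau$. It is not a square. Otherwise the pencil would contain the square of a linear form, and the general fiber of the Hitchin map $\mf{sl}_2\to H^0(X_v,\omega^2)$ would be disconnected. But that fiber is open in a torsor under the kernel of the norm over $X_v$, which is connected.

The form $q$ becomes $q_4+q_2+q_0$, where $q_i$ has degree $i$ on $\mb C^2$ and coefficients depending on the other factors. By Step 2, the Jacobians of $q_4$ and $q_2$ with $\bar\tau$ vanish. Binary forms with vanishing Jacobian have proportional powers. So $q_4$ is a multiple of $\bar\tau$, and $q_2=0$. Hence $q$ is the sum of a member of the pencil $\langle\det m_v,\tau\rangle$ and a form not involving $m_v$. This holds for every $v\in J$, so $q(m)\in h^*H^*$.
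\end{proof}

\section{The discriminant and the Torelli theorem}\label{s:5}

We return to arbitrary rank. We first show that the discriminant can be seen over an arbitrarily small Zariski open subset of the moduli space. Objects attached to a second curve $X'$ carry a prime.

\begin{prop}\label{p:disc}
Assume $r=r'$. Let $U'$ be a chart of $\mc G'$ (Notation \ref{n:chart}), and let $j:U'\to U$ be an \'etale map onto an open subset of $N$. Write $j_*:T^*U'\to T^*U$ for the induced map. Suppose that $h'=\mu\circ h\circ j_*$ for an isomorphism $\mu:H\to H'$. Then $\mu(\Delta^{\nd})\subset\Delta'^{\,\nd}$ and $\mu(\Delta)\subset\Delta'$.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $\mu(a)\notin\Delta'$, and put $\Phi=h^{-1}(a)\cap T^*U$. This set is not empty, by Lemma \ref{l:laumon}. Proposition \ref{p:spectral}, applied to $U'$, shows that $h$ is smooth along $\Phi$, and that $\Phi$ is irreducible if $r=2$. Choose $y\in\Phi$ and a preimage in $T^*U'$. Their orbits are open in the fibers, so $j_*$ gives a rational map $P'_{\mu(a)}\dashrightarrow P_a/\mathrm{Stab}(y)$ which sends $0$ to $0$. It carries invariant vector fields to invariant vector fields, according to the transpose of $d\mu$. Hence it commutes with the exponential maps and is an isogeny.

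\emph{Step 2.} Take a small ball in $H\setminus(\Delta\cup\mu^{-1}\Delta')$. Isogenies match maximal tori. So, by Proposition \ref{p:spectral}(2), $d\lambda_{e,i}$ is at each point a rational linear combination of the $d(\lambda'_{e',k}\circ\mu)$. By Baire's theorem one combination works on the whole ball. Thus $\lambda_{e,i}$ is, up to a constant, a linear combination of the $\lambda'_{e',k}\circ\mu$, and it continues analytically along every path avoiding $\mu^{-1}(\Delta'^{\,\nd})$. As the algebraic function $\lambda_{e,i}$ branches along $\Delta_e$, we get $\mu(\Delta_e)\subset\Delta'^{\,\nd}$.

\emph{Step 3.} Suppose that $a\in\Delta_v\setminus\Delta^{\nd}$ and $\mu(a)\notin\Delta'$. By Step 1, the abelian part of $\Pic^0(Y_a)$ has the same dimension as for a general point of $H$. In other words, the geometric genera of the components of $(Y_a)_{\mathrm{red}}$ add up to $\sum_wp_a(Y_{a,w})$. The curve $Y_a$ is reduced. If $X$ is singular, this holds because $Y_a$ is unramified over the nodes. If $X$ is smooth, it holds because a spectral curve of smaller degree has smaller genus. It follows that the singular curve $Y_{a,v}$ is nodal of compact type. So it is the union of two spectral curves, of degrees $s$ and $r-s$, with intersection number $s(r-s)\kappa_v=1$.

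Thus $r=2$, $\kappa_v=1$ and $a=-b^2$ on $\wt X_v$, for a section $b$ of $\omega|_{\wt X_v}$. On a smooth tail $b$ would vanish at the attaching node, contrary to $a\notin\Delta^{\nd}$. So $\wt X_v\cong\mb P^1$, and $b$ has a single zero $x$, a smooth point of $X$.

\emph{Step 4.} For $(E,\phi)\in\Phi$ let $K_\pm\subset E_v$ be the line subbundles with eigenvalues $\pm b$. Their degrees are constant on $P_a$-orbits, and the irreducible set $\Phi$ lies in one orbit. The involution $\phi\mapsto-\phi$ preserves $\Phi$ and exchanges $K_+$ and $K_-$. Hence $\deg K_+=\deg K_-$ on all of $\Phi$.

The subsheaf $K_+\oplus K_-$ of $E_v$ has colength at most $\deg b=1$. If $d_v$ is even, it therefore equals $E_v$, and $\phi(x)=0$. Then the function $\det\phi(x)$ has a critical point on $\Phi$, which contradicts the smoothness of $h$.

If $d_v$ is odd, take a general $E\in U$, so that $E_v\cong\mo(k)\oplus\mo(k+1)$. Preserving $\mo(k+1)$ is one linear condition on $\phi$. By Lemma \ref{l:laumon}, such Higgs fields map onto an irreducible hypersurface $\Gamma\subset\Delta_v$. It suffices to show that $a\in\Gamma$, since this gives a point of $\Phi$ with $\deg K_+\ne\deg K_-$. If $X_v$ is smooth, then $\Delta_v$ is an irreducible quadric and we are done. If $X_v$ is a nodal tail with attaching node $e$, then $\Delta_v$ is the union of $\Delta_e$ and one other hyperplane. The residues $m_v$ of the Higgs fields on $E$ form a subspace of $\mf{sl}_2$ of dimension at least two, as it maps onto $H^0(X_v,\omega^2)$. Changing the gluing at $e$ conjugates this subspace, and our linear condition says that $m_v$ lies in a fixed Borel subalgebra. A general conjugate meets this subalgebra in a non-nilpotent element. So $\Gamma\ne\Delta_e$, and again $a\in\Gamma$.
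\end{proof}

\begin{lem}\label{l:recover}
The variety $H$ with its $\mb G_m$-action and the subsets $\Delta^{\nd}\subset\Delta$ determine $X$.
\end{lem}

\begin{proof}
The fixed locus of the $r$-th roots of unity is $H^0(\omega^r)$, and the action determines its linear structure. Let $\psi$ be the $r$-canonical map. The set $\Delta\cap H^0(\omega^r)$ consists of the hyperplanes which pass through the image of a node or cut a non-reduced divisor on some $\wt X_v$. Let $\Delta^\vee$ be the union of the projective duals of its irreducible components. If $r\ge3$, then $\psi$ is an embedding and $\Delta^\vee=\psi(X)$ by biduality.

Let $r=2$. A tail $X_v$ is mapped two-to-one onto a line $\ell_v$, and it contributes to $\Delta^\vee$ the branch points of this cover. These are the image of the attaching node and three further points if $X_v$ is smooth, or two further points if it is nodal. They determine the pointed tail.

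Suppose that $g\ge3$, and let $X^\circ$ be the union of the components other than tails. A connected subcurve $A\subset X^\circ$ has $p_a(A)+\#(A\cap A^c)\ge3$. Hence $\deg\omega^2|_A\ge2p_a(A)+1$ for every subcurve of $X^\circ$. By \cite[Theorem 1.1]{CFHR} this inequality implies very ampleness, so $\psi$ embeds $X^\circ$. Thus $X^\circ$ is the one-dimensional part of $\Delta^\vee$, and the isolated points are the further branch points of the tails. For each tail there is a non-zero section of $\omega^2$ vanishing on all other components. So $\ell_v$ meets the span of $\psi(X^\circ)$ only at the attaching point, and projection from this span contracts the lines $\ell_v$ to distinct points. This sorts the isolated points by tails, and recovers each tail and its attaching point.

Suppose that $g=2$. If $X$ has no separating node, it is a double cover of a conic, branched along a divisor of degree six whose double points are the images of the nodes. The components of $\Delta$ give the conic and the branch points, and $\Delta^{\nd}$ tells which are double. Otherwise $X$ consists of two tails and $\Delta^\vee$ is finite. The two lines $\ell_v$ are then the only lines containing at least three of its points, and they meet at the image of the attaching node.
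\end{proof}

\begin{thm}\label{t:main}
Under the hypotheses of Theorem \ref{t:intro}, we have $r=r'$ and $X\cong X'$.
\end{thm}

\begin{proof}
Let $f$ be the given isomorphism between open subsets of $\mc G$ and $\mc G'$. It identifies the symmetric tensors of the two spaces. By Proposition \ref{p:charts} there is a chart $U'$ of $\mc G'$ with image in $f(N)$. It gives an \'etale map $j:U'\to N$.

Let $F'$ be a polynomial of weight $k$ on $H'$. By Proposition \ref{p:hecke}, $F'\circ h'$ comes from a symmetric tensor. If $k=2$ or $r\ge3$, Theorems \ref{t:three} and \ref{t:two} give a polynomial $F$ of weight $k$ on $H$ with $F'\circ h'=F\circ h\circ j_*$. By Lemma \ref{l:laumon}, $F$ is unique and $F'\mapsto F$ is injective. For $k=2$ this gives $3g'-3\le3g-3$, so $g=g'$ by symmetry. Since $\dim\mc G=\dim\mc G'$, also $r=r'$.

We thus have an injective homomorphism of graded algebras $\mb C[H']\to\mb C[H]$; for $r=2$ we use that they are generated in weight two. The Hilbert series agree, so it comes from an equivariant isomorphism $\mu:H\to H'$. By Proposition \ref{p:disc}, $\mu(\Delta)\subset\Delta'$ and $\mu(\Delta^{\nd})\subset\Delta'^{\,\nd}$. By symmetry there is an isomorphism $\mu':H'\to H$ with the analogous inclusions. An automorphism of a Noetherian space which maps a closed set into itself maps it onto itself. Applying this to $\mu'\mu$ shows that all the inclusions are equalities. Lemma \ref{l:recover} gives $X\cong X'$.
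\end{proof}

The same proof applies to the moduli space $\mc U_X(r,\mc L)$ of stable torsion-free sheaves (Notation \ref{n:G}), provided the isomorphism is defined everywhere.

\begin{thm}\label{t:simpson}
Let $X,r,\mc L$ and $X',r',\mc L'$ be as in the first two sentences of Theorem \ref{t:intro}. If $\mc U_X(r,\mc L)\cong\mc U_{X'}(r',\mc L')$, then $r=r'$ and $X\cong X'$.
\end{thm}

\begin{proof}
Put $\mc U=\mc U_X(r,\mc L)$, and use global sections of $\Sym^kT_{\mc U}$. The map $\mc G\to\mc U$ is surjective and is an isomorphism over the locally free locus, so Proposition \ref{p:charts} holds for $\mc U$. Proposition \ref{p:hecke} holds with the same proof. In a degeneration of kind (a), the sheaf $\rho_*E$ determines the $E_v$ and the image of $H^0(E|_{R_p})$ in the two end fibers. It therefore determines $(C,E)$, and nothing changes. It remains to prove Lemma \ref{l:extend} for kind (b).

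The group $\mb G_m$ acts freely on $\mc B$. The quotient $\wt N$ is the union of $N_\Lambda$ and a smooth divisor $\wt D$, and $T_{\wt N}(-\log\wt D)$ pulls back to $T_{\mc B/\mb A^1}$. A general fiber $\Pi$ of $\wt D\to\mc U$ is $\mb P^1\times\mb P^1$, recording the two lines $\mo(1)$ at the ends of the chain. A function near the generic point of $D$, of order $k$ along $\wt D$, has as leading term a non-zero section of $\mo(-k\wt D)|_\Pi$ for general $\Pi$. The map $\wt N\to\overline{N_\Lambda}$ is birational, so every rational function on $\wt D$ is a ratio of two leading terms of the same order. Hence $\mo(-\wt D)$ has positive degree on both rulings of $\Pi$.

The restriction of $T_{\wt N}(-\log\wt D)$ to $\Pi$ is a successive extension of copies of $\mo$, $\mo(2,0)$ and $\mo(0,2)$. Its twist by $k\wt D$ therefore has no sections for $k>0$. So a vector field near the generic point of $D$ lifts to a section of $T_{\wt N}(-\log\wt D)$ without a pole. This is what was needed.
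\end{proof}

\begin{rem}\label{r:sharp}
Both theorems fail for special polarizations, in every genus, already for $r=2$ and $d=1$. Let $X=X_1\cup X_2$ have one node, with $X_1$ elliptic and $X_2$ smooth of genus $g-1$. Let $\mc L$ have bidegree $(d_1,d_2)=(1,0)$, and put $\chi_v=d_v-\kappa_v$.

For a stable sheaf $E$, let $F^{(v)}$ be the largest subsheaf supported on $X_v$. Stability gives $\chi(F^{(v)})\le\chi_v-1$. On the other hand $\chi(F^{(1)})+\chi(F^{(2)})=\chi(E)-k$, where $k\le2$ is the rank of the free summand of $E$ at the node. So $E$ is locally free of bidegree $(1,0)$. By \eqref{e:delta}, such a bundle is stable exactly when $E_1$ is stable and $E_2$ is semistable. The stable bundle $E_1$ is simple and is determined by its determinant. So $\mc G=\mc U$ is the moduli space of semistable bundles on $X_2$ with determinant $\mc L|_{X_2}$ and a projective frame at the node. It does not depend on $X_1$.
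\end{rem}

\appendix
\section{The Gieseker moduli space with fixed determinant}\label{s:A}

We define the moduli spaces, describe a dense subset of each component, and construct the tensors coming from the Hitchin map.

\begin{note}
Let $\mc X\to(\mc S,0)$ be a flat projective family over a smooth pointed curve, with $\mc X$ regular, $\mc X_0=X$ and all other fibers smooth. We freely replace $\mc S$ by an \'etale neighbourhood of $0$. Let $\mc L$ be an invertible sheaf on $\mc X$ of relative degree $d$. A \emph{twist} of $\mc L$ is a sheaf $\mc L(\sum n_vX_v)|_X$. It is determined by its multidegree.

A \emph{polarization} is a collection of rational numbers $\chi_v$ with sum $\chi=d+r(1-g)$. A torsion-free sheaf of rank $r$ on each component and Euler characteristic $\chi$ is \emph{stable} if $r\chi(F)<\sum s_v\chi_v$ for every non-zero proper saturated subsheaf $F$, with ranks $s_v$. After tensoring with an invertible sheaf this is stability in the sense of Simpson \cite{Si}. The polarization is \emph{general} if $\sum s_v\chi_v\notin r\mb Z$ for all non-constant collections of integers $0\le s_v\le r$. For instance, the canonical polarization $\chi_v=\chi\kappa_v/(2g-2)$ is general for all $X$ when $\chi$ is prime to $r(2g-2)$.

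A \emph{semistable model} $\rho:C\to X$ replaces some nodes by chains of smooth rational curves, called \emph{exceptional}. A \emph{Gieseker bundle} is a vector bundle $E$ on such a $C$ which is globally generated of positive degree on each exceptional curve, and for which $\rho_*E$ is torsion-free. On an exceptional curve it is then a sum of copies of $\mo$ and $\mo(1)$. It is \emph{stable} if $\rho_*E$ is.
\end{note}

\begin{thm}[\cite{Gi,NS,Sc}]\label{t:exist}
The pairs $(C,E)$, with $E$ a stable Gieseker bundle of rank $r$ and degree $d$ on a semistable model of a fiber of $\mc X$, have a moduli space $\mc G(r,d)$ over $\mc S$. Their only automorphisms over $\mc X$ are scalars, and a universal family exists \'etale locally. Direct image defines a projective morphism from $\mc G(r,d)$ to Simpson's moduli space $\mc U(r,d)$ of stable sheaves.
\end{thm}

This is due to Gieseker and to Nagaraj and Seshadri for one node, and to Schmitt for all stable curves. Schmitt uses the canonical polarization. The polarization enters only through the choice of an open subset of a Quot scheme, over which the Hilbert scheme parametrizing the pairs $(C,E)$ is projective.

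\begin{note}\label{n:G}
Over $\mc S\setminus0$, consider the locus of bundles with determinant $\mc L$. We define $\mc G_X(r,\mc L)$ and $\mc U_X(r,\mc L)$ as the central fibers, with reduced structure, of its closures in $\mc G(r,d)$ and $\mc U(r,d)$. They have pure dimension $n=(r^2-1)(g-1)$. They are projective if the polarization is general and $d$ is prime to $r$. For $X$ irreducible with one node, $r=2$ and $d$ odd, $\mc G_X(r,\mc L)$ is the space considered in \cite{BDK}.
\end{note}

\begin{rem}\label{r:aut}
The group $\Aut(C/X)$ is a torus with one factor for each exceptional curve $R$. An element $z$ of this factor changes an invertible sheaf $\Lambda$ by multiplying its gluing at one end of $R$ by $z^{\pm\deg\Lambda|_R}$. By Theorem \ref{t:exist}, the stabilizer of $\Lambda$ acts freely on the stable Gieseker bundles in $B(C,\Lambda)$. Its orbits are the fibers of the map to $\mc G(r,d)$.
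\end{rem}

\begin{note}\label{n:chart}
A \emph{chart} of $\mc G=\mc G_X(r,\mc L)$ is a non-empty open subset of some $B(C,\Lambda)$, consisting of stable Gieseker bundles, whose classifying map is an \'etale map to $\mc G$. For $r=2$ we also require that the bundles be $\mo(1)^2$ on every exceptional curve.
\end{note}

\begin{prop}\label{p:charts}
For each twist $\Lambda$, the space $N_\Lambda$ of stable bundles on $X$ with determinant $\Lambda$ is open in $\mc G$. Every irreducible component of $\mc G$ is dominated by a chart.
\end{prop}

\begin{proof}
Every point $(C,E)$ of $\mc G$ is the special fiber of a family $(\mc C,\mc E)$ over $\mb C[[u]]$, where $u^k$ is a fixed coordinate on $\mc S$ and $\det\mc E\cong\mc L$ on the generic fiber. The model $\mc C$ is obtained from the minimal regular model by contracting $(-2)$-curves, and $\det\mc E=\mc L(\sum n_vC_v)$ for a vertical Cartier divisor. So only countably many pairs $(C,\det E)$ occur. At a node $xy=u^i$ of $\mc C$, the Cartier condition says that $i$ divides $n_v-n_w$.

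If $C=X$, then $i=k$ at each node, so $\det E$ is a twist. Conversely, bundles whose determinant is a twist deform along $\mc X$ with determinant $\mc L$ on the nearby fibers. The condition $C=X$ is open and the multidegree is locally constant, so $N_\Lambda$ is open in $\mc G$.

Each $B(C,\Lambda)$ is irreducible of dimension $n$. By countability, each component of $\mc G$ is therefore dominated by the stable locus of one of them, and the map is generically \'etale. It remains to show that $\Lambda$ does not have degree one on an exceptional curve $R$. By Remark \ref{r:aut} the stabilizer of $\Lambda$ is finite. So each chain has length one, and removing all exceptional curves leaves $C$ connected. Hence the numbers $n_v$ of the non-exceptional components are congruent modulo $k$. Let the nodes on $R$ be $xy=u^{i}$ and $xy=u^{k-i}$, with $0<i<k$. Write $n_v-n_R=ib_1$ and $n_w-n_R=(k-i)b_2$ for the adjacent components. Then $\deg\Lambda|_R=b_1+b_2$, and $i(b_1+b_2)\equiv n_v-n_w\equiv0\pmod k$. So this degree is not one.
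\end{proof}

\begin{prop}\label{p:hecke}
For every polynomial $F$ of weight $k$ on $H$ there is a global section of $\Sym^kT_{\mc G}$ whose pullback to each chart is the function $F\circ h$.
\end{prop}

\begin{proof}
Let $x$ be a smooth point of $X$. Extend it to a section of $\mc X$, with local equation $z$. If $\mc E$ is a local universal bundle, then $\ad\mc E|_x$ descends to a vector bundle on $\mc G(r,d)$. A local section $\xi$ of it defines the principal part $\xi/z$, hence a first order deformation of $\mc E$ with the curve and the determinant fixed. This gives a vector field on $\mc G(r,d)$ over $\mc S$. Away from the central fiber it is tangent to the locus with determinant $\mc L$. So it preserves the ideal of the closure of this locus, the ideal of the central fiber of the closure, and the radical of the latter. We obtain a homomorphism
\[\ad\mc E|_x\to T_{\mc G}.\]
On a chart its transpose is $\phi\mapsto\phi(x)$. An invariant polynomial $f$ of degree $i$ on $\mf{sl}_r$ defines a global section of $\Sym^i(\ad\mc E|_x)$. Its image in $\Sym^iT_{\mc G}$ is the function $f(\phi(x))$ on each chart. As $x$ and $f$ vary, these functions generate $\mb C[H]$.
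\end{proof}

\end{document}
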